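# The Generalized VPN Conjecture holds on rings and fails in general

Claude

*Autonomous unpublished manuscript*

## Abstract

Grandoni, Kaibel, Oriolo and Skutella gave a short proof of the VPN Tree Routing Conjecture on rings. Goyal, Olver and Shepherd later proved it on all networks. Olver and Shepherd then replaced hose demands by the demands routable on an arbitrary capacitated tree. They showed that hierarchical hubbing is an 8-approximation in this model, and conjectured that it is optimal.

We prove their conjecture on rings and cacti, even against multipath routing. We disprove it in general, and show that the problem is strongly NP-hard already for demand trees of depth two. On arbitrary networks, we improve the approximation factor from 8 to less than 3.6.

## 1. Introduction

### The problem

Let $G=(V,E)$ be a connected graph with edge costs $c\ge0$ and shortest-path distance $d$. Let $T$ be a tree, called the *demand tree*, with edge capacities $b\ge0$. Its leaves form the set $W$ of *terminals*. Terminal $i$ is located at a vertex $\pi(i)\in V$, and several terminals may share a location. Write $T[s,t]$ for the path in $T$ from $s$ to $t$.

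A demand $D=(D_{ij})\ge0$, indexed by unordered pairs of terminals, is *valid* if it can be routed in $T$:
$$\sum_{\{i,j\}:\,f\in T[i,j]}D_{ij}\le b_f\qquad\text{for all }f\in E(T).$$
When $T$ is a star, this is the symmetric *hose model* studied in [GKOS].

A *single-path template* fixes a simple $\pi(i)$–$\pi(j)$ path $P_{ij}$ for each pair of terminals. A *multipath template* fixes a probability distribution on such paths for each pair. Let $x_e(i,j)$ be the probability that the route of $\{i,j\}$ uses $e$. The template needs capacity
$$u_e=\max_{D\text{ valid}}\ \sum_{\{i,j\}}x_e(i,j)D_{ij}\tag{1}$$
on edge $e$, and its cost is $\sum_e c_eu_e$. Let $\mathrm{SPR}$ and $\mathrm{MPR}$ be the minimum costs of single-path and multipath templates. Computing $\mathrm{SPR}$ is the *generalized VPN problem*.

A *hubbing* is a map $h:V(T)\to V$ that agrees with $\pi$ on $W$. Put
$$\mathrm{HUB}=\min_h\sum_{st\in E(T)}b_{st}\,d(h(s),h(t)).$$
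Given $h$, install a cable of capacity $b_{st}$ on a shortest $h(s)$–$h(t)$ path for each edge $st$ of $T$. Route each pair $\{i,j\}$ along the cables of $T[i,j]$, removing any loops. This supports all valid demands, so
$$\mathrm{MPR}\le\mathrm{SPR}\le\mathrm{HUB}.$$
An optimal hubbing can be found in polynomial time by dynamic programming over $T$ [OS].

### Previous results

For the hose model, Hurkens, Keijsper and Stougie [HKS] proved that tree routing is optimal on rings, even against multipath routing. Grandoni, Kaibel, Oriolo and Skutella [GKOS] gave a short proof of the single-path statement through their Pyramidal Routing problem. Fiorini, Oriolo, Sanità and Theis [FOST] extended it to outerplanar networks. Goyal, Olver and Shepherd settled all networks. Together with the description of optimal tree solutions in [GKKRY], their theorem reads as follows.

**VPN Theorem [GOS].** *If $T$ is a star and the edge at terminal $i$ has capacity $a_i\ge0$, then*
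$$\mathrm{SPR}=\min_{v\in V}\sum_{i\in W}a_i\,d(v,\pi(i)).$$

They also showed that $\mathrm{MPR}<\mathrm{SPR}$ can occur in the hose model.

For arbitrary demand trees, Olver and Shepherd [OS] proved $\mathrm{HUB}\le8\,\mathrm{SPR}$, with factor 2 when all capacities of $T$ equal one. They proposed the following.

**Generalized VPN Conjecture [OS; see also O].** *Every instance satisfies $\mathrm{SPR}=\mathrm{HUB}$.*

Olver [O] gave evidence for it by proving that hubbing along a tree other than $T$ is never cheaper. The conjecture would make the generalized VPN problem solvable in polynomial time. To my knowledge, the conjecture, its ring case and the complexity of the problem have remained open, and 8 is the best published factor for general capacities.

### New results

A *cactus* is a connected graph whose blocks are cycles or single edges.

**Theorem 1.** *If $G$ is a ring, or more generally a cactus, then $\mathrm{MPR}=\mathrm{SPR}=\mathrm{HUB}$ for every capacitated demand tree.*

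The ring theorems of [HKS] and [GKOS] follow from the case where $T$ is a star.

**Theorem 2.** *Let $\gamma=\min_{\kappa>1}(\kappa+1)/\ln\kappa=3.591\ldots$. For every network and every capacitated demand tree,*
$$\mathrm{HUB}\le\gamma\cdot\mathrm{SPR}\qquad\text{and}\qquad\mathrm{HUB}\le2\mathrm e\cdot\mathrm{MPR}.$$
*In particular, the generalized VPN problem has a deterministic polynomial-time $3.6$-approximation algorithm.*

**Theorem 3.** *The Generalized VPN Conjecture is false. It fails on a network with 19 vertices and 13 terminals, for a rooted demand tree of depth two. Moreover, the generalized VPN problem is strongly NP-hard for demand trees of depth two.*

Depth two is the least possible depth of a counterexample, by the VPN Theorem.

Beyond standard linear programming facts, the proofs use two outside results: the VPN Theorem, for the first bound of Theorem 2, and the NP-hardness of Steiner tree.

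## 2. Dual lengths

Each of the three optima is a minimum of linear functions of $c$ over a compact set of capacity vectors. Each is therefore continuous in $c$, and we may assume $c>0$.

Fix a template. For each $e\in E$, linear programming duality applied to (1) gives lengths $y_e:E(T)\to\mathbb R_{\ge0}$ such that
$$u_e=\sum_f b_f\,y_e(f),\qquad y_e(i,j)\ge x_e(i,j)\quad\text{for all terminals }i\ne j.\tag{2}$$
Here $y_e(s,t)$ denotes the $y_e$-length of $T[s,t]$. Define $\ell(f)=\sum_e c_e\,y_e(f)$, and let $\ell(s,t)$ be the corresponding distance in $T$. Then
$$\sum_e c_eu_e=\sum_f b_f\,\ell(f),\qquad d(\pi(i),\pi(j))\le\sum_e c_e\,x_e(i,j)\le\ell(i,j).\tag{3}$$

## 3. Rings and cacti

The ring case rests on the following inequality.

**Lemma 4.** *Let $p_1,\dots,p_n>0$ sum to one, and let $\eta_1,\dots,\eta_n\ge0$. Let $A$ be an antisymmetric matrix with $|A_{kl}|\le\eta_k+\eta_l$, and put $g_k=\sum_l p_lA_{kl}$. Then there is $\tau\in\mathbb R$ with*
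$$\sum_k p_k|g_k-\tau|\le\sum_k p_k\eta_k.$$

*Proof.* Let $\tau$ be a $p$-weighted median of the $g_k$. Put $\sigma_k=\operatorname{sign}(g_k-\tau)$ when $g_k\ne\tau$. Since $\tau$ is a median, the remaining $\sigma_k$ can be chosen in $[-1,1]$ so that $\sum_kp_k\sigma_k=0$. For $\sigma,\sigma'\in[-1,1]$ we have $|\sigma-\sigma'|\le1-\sigma\sigma'$. Hence
$$\begin{aligned}
\sum_kp_k|g_k-\tau|=\sum_kp_k\sigma_kg_k
&=\tfrac12\sum_{k,l}p_kp_l(\sigma_k-\sigma_l)A_{kl}\\
&\le\tfrac12\sum_{k,l}p_kp_l(1-\sigma_k\sigma_l)(\eta_k+\eta_l)
=\sum_kp_k\eta_k.\qquad\square
\end{aligned}$$

### Proof of Theorem 1 for rings

Let the ring have vertices $v_0,\dots,v_{n-1}$, with $v_n=v_0$. For $k=1,\dots,n$, edge $k$ joins $v_{k-1}$ to $v_k$. We allow $n=2$, that is, two parallel edges. Put $L=\sum_kc_k$ and $p_k=c_k/L$.

Fix a multipath template and its dual lengths. By (3), it suffices to construct a random hubbing $h$ with
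$$\mathbb E\,d(h(s),h(t))\le\ell(st)\qquad\text{for every }st\in E(T).\tag{4}$$

**Step 1: extend the cuts of the ring to $T$.** For a terminal $i$ with $\pi(i)=v_r$, where $0\le r<n$, let $\chi_k(i)=1$ if $k\le r$ and $\chi_k(i)=0$ otherwise.

For $k<l$, the function $\phi_{kl}=\chi_k-\chi_l$ indicates the terminals located in $\{v_k,\dots,v_{l-1}\}$. Every path leaving this set uses edge $k$ or edge $l$. By (2),
$$|\phi_{kl}(i)-\phi_{kl}(j)|\le x_k(i,j)+x_l(i,j)\le y_k(i,j)+y_l(i,j).$$
Extend $\phi_{kl}$ to all nodes $t$ of $T$ by McShane's formula,
$$X_{kl}(t)=\min_{i\in W}\bigl(\phi_{kl}(i)+y_k(i,t)+y_l(i,t)\bigr).$$
Set $X_{lk}=-X_{kl}$ and $X_{kk}=0$. For all $k,l$, all terminals $i$ and all tree edges $st$, we then have
$$X_{kl}(i)=\chi_k(i)-\chi_l(i),\qquad|X_{kl}(t)-X_{kl}(s)|\le y_k(st)+y_l(st).$$

**Step 2: average.** Put $g_k(t)=\sum_lp_lX_{kl}(t)$, and root $T$ arbitrarily. For each edge $st$ with $t$ a child of $s$, apply Lemma 4 with $A=X(t)-X(s)$ and $\eta_k=y_k(st)$. After multiplying by $L$, we obtain a number $\tau_{st}$ with
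$$\sum_kc_k\,|g_k(t)-g_k(s)-\tau_{st}|\le\ell(st).$$
Let $\theta(t)$ be the sum of the numbers $\tau_f$ along the path from the root to $t$, and put $F_k(t)=g_k(t)-\theta(t)$. Then
$$\sum_kc_k\,|F_k(t)-F_k(s)|\le\ell(st).\tag{5}$$
At a terminal $i$ we have $F_k(i)=\chi_k(i)+\alpha_i$, where $\alpha_i=-\sum_lp_l\chi_l(i)-\theta(i)$ does not depend on $k$.

**Step 3: map to the line.** Choose $U$ uniformly from $[0,1)$ and put
$$H(t)=\sum_kc_k\lfloor F_k(t)+U\rfloor.$$
For real $a,a'$ we have $\mathbb E|\lfloor a+U\rfloor-\lfloor a'+U\rfloor|=|a-a'|$. So (5) gives $\mathbb E|H(t)-H(s)|\le\ell(st)$. A terminal $i$ located at $v_r$ satisfies
$$H(i)=c_1+\dots+c_r+L\lfloor\alpha_i+U\rfloor.\tag{6}$$

**Step 4: wrap the line around the ring.** Let
$$\Gamma=\{c_1+\dots+c_r+jL:\ 0\le r<n,\ j\in\mathbb Z\},$$
and let $\omega:\Gamma\to V$ send $c_1+\dots+c_r+jL$ to $v_r$. This map does not increase distances.

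Choose $U'$ uniformly from $[0,1)$, independently of $U$. Suppose $a\le z<a'$, where $a,a'$ are consecutive points of $\Gamma$. Let $R(z)=a'$ if $(z-a)/(a'-a)>U'$, and let $R(z)=a$ otherwise. The map $R$ is nondecreasing, fixes $\Gamma$, and satisfies $\mathbb ER(z)=z$. Hence $\mathbb E|R(z)-R(z')|=|z-z'|$ for all $z,z'$.

Put $h=\omega\circ R\circ H$. By (6) it is a hubbing, and it satisfies (4). $\square$

### From rings to cacti

Theorem 1 also holds when $G$ is a single edge. Indeed, adding a parallel edge of the same cost leaves $\mathrm{HUB}$ unchanged and cannot increase $\mathrm{MPR}$. The next lemma now proves Theorem 1 by induction on the number of blocks.

**Lemma 5.** *Let $G$ be the union of connected graphs $G_1,G_2$ that share exactly one vertex $o$. If $\mathrm{MPR}=\mathrm{HUB}$ for all instances on $G_1$ and on $G_2$, then the same holds on $G$.*

*Proof.* Given an instance on $G$, define an instance on $G_k$ by moving every terminal outside $G_k$ to $o$. Restricting routes to $G_1$ and $G_2$ shows that $\mathrm{MPR}_1+\mathrm{MPR}_2\le\mathrm{MPR}$. It remains to prove $\mathrm{HUB}\le\mathrm{HUB}_1+\mathrm{HUB}_2$.

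For distributions $\mu,\nu$ on $V$, let $\mathcal W(\mu,\nu)$ be the transportation distance: the least expected $d$-distance under a coupling of $\mu$ and $\nu$. Write $|v|=d(v,o)$. For $v\in V(G_1)$ and $z\in V(G_2)$, define
$$\mu(v,z)=\frac{|v|\,\delta_v+|z|\,\delta_z}{|v|+|z|},\qquad\mu(o,o)=\delta_o.$$
We claim that
$$\mathcal W(\mu(v,z),\mu(v',z))\le d(v,v').\tag{7}$$
This is clear if $z=o$. Otherwise assume $|v|\ge|v'|$, and put $q=|v|/(|v|+|z|)$ and $q'=|v'|/(|v'|+|z|)$. Move mass $q'$ from $v$ to $v'$, and mass $q-q'\ge0$ from $v$ to $z$. The cost is
$$q'd(v,v')+(q-q')(|v|+|z|)=q'd(v,v')+(1-q')(|v|-|v'|)\le d(v,v').$$
This proves (7). By symmetry, the same bound holds in the second argument.

Take optimal hubbings $h_1,h_2$ on $G_1,G_2$, and put $\mu_t=\mu(h_1(t),h_2(t))$. Then $\mu_i=\delta_{\pi(i)}$ for each terminal $i$, and
$$\mathcal W(\mu_s,\mu_t)\le d(h_1(s),h_1(t))+d(h_2(s),h_2(t)).$$
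Sample $h$ at a root of $T$ from the root's distribution. Then sample each child given its parent, using an optimal coupling for that edge. The result is a random hubbing of expected cost at most $\mathrm{HUB}_1+\mathrm{HUB}_2$. $\square$

**Remark (recovering [GKOS]).** If $T$ is a star, the cables can be laid along a shortest-path tree from the hub. So Theorem 1 gives an optimal tree solution.

The Pyramidal Routing statement follows by a symmetric-difference argument, as in [GOS]. Consider paths $P_j$ from one terminal to all $k$ terminals, including the empty path to itself. Suppose $n_e$ of them use $e$, and route each pair $\{i,j\}$ inside $P_i\triangle P_j$. With unit hose bounds, this template needs capacity at most $\min(n_e,k-n_e)$ on $e$. Thus every pyramidal routing costs at least $\mathrm{SPR}$, and on tree solutions the two costs agree [GKOS, Lemma 2].

## 4. Arbitrary networks: proof of Theorem 2

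Fix a template of cost $C$, and fix $\varepsilon>0$. Increase its dual lengths slightly, so that every $\ell(f)$ is positive and $\sum_fb_f\ell(f)\le C+\varepsilon$. The inequalities in (2) and (3) remain true.

View $T$ as a continuous metric tree in which edge $f$ is an interval of length $\ell(f)$. Spread each $y_e(f)$ uniformly along $f$. Then $\ell(z,z')=\sum_ec_e\,y_e(z,z')$ for all points $z,z'$ of this tree.

**Lemma 6.** *Suppose the template is single-path. For every point $z$ of the tree, there is a distribution $\mu_z$ on $V$ such that*
$$\mathbb E_{v\sim\mu_z}\,d(v,\pi(i))\le\ell(z,i)\qquad\text{for all }i\in W.$$

*Proof.* Take any hose bounds $a\in\mathbb R_{\ge0}^W$. Since $x_e(i,j)\le y_e(z,i)+y_e(z,j)$, our template supports all these hose demands with capacity $\sum_ia_i\,y_e(z,i)$ on edge $e$. The VPN Theorem gives
$$\min_{v\in V}\sum_ia_i\bigl(d(v,\pi(i))-\ell(z,i)\bigr)\le0.$$
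This holds for every probability vector $a$, so the minimax theorem gives $\mu_z$. $\square$

We next cut the tree at geometrically spaced scales. Cutting at such scales is the idea behind Gupta's Steiner point removal [G]. Randomly shifting a geometric scale is also a standard device, and the constant $\gamma$ arises in the same way for minimum latency [GK].

**Marking points.** Fix $\kappa>1$ and put $\lambda=\ln\kappa$. Root the tree at a leaf $r$. For each point $z$, let $i_z$ be a nearest leaf, and define
$$\rho(z)=\varepsilon+\ell(z,i_z),\qquad\Phi(z)=\int_{T[r,z]}\frac{d\ell}{\rho}.$$
The function $\rho$ is 1-Lipschitz. For $z'\in T[r,z]$, this gives $\Phi(z)-\Phi(z')\ge\ln\bigl(1+\ell(z',z)/\rho(z)\bigr)$. Hence, for such $z'$,
$$\Phi(z)-\Phi(z')\le\lambda\quad\Longrightarrow\quad\ell(z',z)\le(\kappa-1)\rho(z).\tag{8}$$

Choose $U$ uniformly from $(0,\lambda)$. Mark $r$ and every point $z$ with $\Phi(z)\in U+\lambda\mathbb Z$. Only finitely many points are marked.

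Let $S_f$ be the sum of $\rho(z)$ over the marked points of edge $f$, excluding its end nearer to $r$. Then
$$\mathbb E\,S_f=\frac1\lambda\int_f\rho\,d\Phi=\frac{\ell(f)}\lambda.$$
Fix a value of $U$ for which
$$\sum_fb_fS_f\le(C+\varepsilon)/\lambda.\tag{9}$$

For a marked point $z\ne r$, let $z^-$ be the previous marked point on $T[r,z]$. For a node $t$, let $m(t)$ be the last marked point on $T[r,t]$. By (8),
$$\ell(z^-,i_z)\le\kappa\rho(z),\qquad\ell(m(i),i)\le(\kappa-1)\varepsilon\quad(i\in W).\tag{10}$$

**Single-path templates.** For each marked $z$, sample $v_z\sim\mu_z$. The triangle inequality through $\pi(i_z)$, Lemma 6 and (10) give
$$\mathbb E\,d(v_{z^-},v_z)\le\ell(z^-,i_z)+\ell(z,i_z)\le(\kappa+1)\rho(z).$$
Put $h'(t)=v_{m(t)}$ for each node $t$. Summing over the marked points of a tree edge $st$ gives
$$\mathbb E\,d(h'(s),h'(t))\le(\kappa+1)S_{st}.$$
Turn $h'$ into a hubbing by moving the image of each leaf $i$ to $\pi(i)$. By Lemma 6 and (10), each such move has expected length at most $(\kappa-1)\varepsilon$. With (9), we obtain
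$$\mathrm{HUB}\le\frac{\kappa+1}{\ln\kappa}(C+\varepsilon)+2(\kappa-1)\varepsilon\sum_fb_f.$$
Let $\varepsilon\to0$ and minimize over $\kappa$. This proves the first bound.

**Multipath templates.** Take instead $v_z=\pi(i_z)$. For every point $z$ and leaf $i$, (3) gives
$$d(v_z,\pi(i))\le\ell(i_z,z)+\ell(z,i)\le2\ell(z,i).$$
By (10), we get $d(v_{z^-},v_z)\le2\kappa\rho(z)$, and each leaf has to be moved by at most $2(\kappa-1)\varepsilon$. The same summation gives $\mathrm{HUB}\le(2\kappa/\ln\kappa)\,C$ in the limit. Taking $\kappa=\mathrm e$ proves the second bound. $\square$

## 5. Counterexample and hardness: proof of Theorem 3

In our construction, heavy traffic forces the top hub to lie far from all terminals. A terminal with little traffic is then better served by its own Steiner tree than by a cable to that hub.

### The construction

Let $K$ be a connected graph with vertices $r_1,\dots,r_m$ specified, where $m\ge3$ and repetitions are allowed. Let $S$ be the least number of edges in a connected subgraph of $K$ containing all the $r_k$. Put
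$$\Lambda=|E(K)|+4m,\qquad\beta=12\Lambda,\qquad M=4m\Lambda\beta.$$

To form $G$, add to $K$ the vertices $z,w,o$, together with $p_k$ and $a_{kq}$ for $1\le k\le m$ and $1\le q\le4$. The edges of $G$ are as follows.

| Type | Edges | Cost |
|---|---|---|
| short | $E(K)$, and $a_{k1}r_k,\ a_{k3}r_k,\ a_{k2}z,\ a_{k4}z$ for all $k$ | $1$ |
| middle | $op_k$ for all $k$ | $\Lambda$ |
| long | all *legs* $p_ka_{kq}$, and $wr_1,\ wz$ | $2\Lambda$ |

Let $A$ be the set of all $a_{kq}$. Let $T_0\subseteq G$ be the tree formed by the middle edges and the legs.

The demand tree $T$ is $T_0$ with one extra edge $ow$, which is not an edge of $G$. Rooted at $o$, it has depth two. Its leaf set is $A\cup\{w\}$, and $\pi$ is the identity. Legs have capacity $M$, middle edges have capacity $\beta$, and $ow$ has capacity $1$. Put
$$B=\sum_{e\in E(T_0)}c_eb_e=8m\Lambda M+m\Lambda\beta.$$

**Proposition 7.** *This instance satisfies*
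$$\mathrm{HUB}=B+5\Lambda+1,\qquad\mathrm{SPR}=B+4\Lambda+4m+S\le B+5\Lambda.$$

Theorem 3 follows from this proposition. For the counterexample, let $K$ be a single vertex and let $m=3$. Then $G$ has 19 vertices and 13 terminals, $\Lambda=12$, and
$$\mathrm{SPR}=B+60<B+61=\mathrm{HUB}.$$
For hardness, computing $S$ is the unit-cost Steiner tree problem, which is NP-hard [GJ, problem ND12]. All numbers in the construction are polynomially bounded.

### Three facts about paths

Deleting the long edges leaves four components:

- $C_1$, which contains $K$ and the $a_{kq}$ with $q$ odd;
- $C_2$, which contains $z$ and the $a_{kq}$ with $q$ even;
- $I=\{o,p_1,\dots,p_m\}$;
- $\{w\}$.

Every long edge joins $C_1\cup C_2$ to $I\cup\{w\}$. So every path from $C_1$ to $C_2$ has at least two long edges. Also, each vertex of $C_1\cup C_2$ meets at most one long edge.

**(F1)** *If $q$ and $q'$ have different parity, then $a_{kq}\,p_k\,a_{kq'}$ is the unique shortest path between its ends. It costs $4\Lambda$.*

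Any path between these ends has at least two long edges. If it has no further edge, these are the two legs at its ends.

**(F2)** *Let $k\ne l$, and let $P$ be a simple $a_{k1}$–$a_{l2}$ path. Define its reduced cost by not charging for the legs at $a_{k1}$ and $a_{l2}$. The reduced cost is $2\Lambda$ if $P\subseteq T_0$, and at least $2\Lambda+1$ otherwise.*

Suppose these two legs are the only long edges of $P$. Then they are its first and last edges, and the rest of $P$ lies in $I$, so $P\subseteq T_0$. Otherwise $P$ has another long edge. The end of that edge in $C_1\cup C_2$ is an inner vertex of $P$, so $P$ also has a short edge.

**(F3)** $d(w,o)=5\Lambda+1$.

A $w$–$o$ path needs a long edge at $w$, a short edge, a leg and a middle edge. The path $w\,z\,a_{12}\,p_1\,o$ uses exactly these.

### The optimal hubbing

By (F3), the identity hubbing costs $B+5\Lambda+1$. Let $h$ be any hubbing.

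Apply (F1) to the pairs $\{a_{k1},a_{k2}\}$ and $\{a_{k3},a_{k4}\}$. It gives $\sum_qd(h(p_k),a_{kq})\ge8\Lambda$, with equality only if $h(p_k)=p_k$. Distances are integers. So if $h(p_k)\ne p_k$ for some $k$, the cost is at least
$$8m\Lambda M+M>B+5\Lambda+1.$$

Now suppose $h(p_k)=p_k$ for all $k$. Read the indices $k$ modulo $m$. The unique shortest $p_k$–$p_{k+1}$ path is $p_k\,o\,p_{k+1}$. Summing the triangle inequalities gives $\sum_kd(h(o),p_k)\ge m\Lambda$. Equality requires $h(o)$ to lie on all these paths, which means $h(o)=o$ because $m\ge3$. So if $h(o)\ne o$, the cost is at least $B+\beta>B+5\Lambda+1$.

Hence $\mathrm{HUB}=B+5\Lambda+1$.

### A cheaper template

Route all pairs in $A$ along $T_0$. Capacity $b_e$ suffices on each edge $e$ of $T_0$.

Route all pairs containing $w$ along a second tree. It consists of $wr_1$, $wz$, the $4m$ short edges at $A$, and a minimum Steiner tree for $r_1,\dots,r_m$ in $K$. The total demand at $w$ is at most one, so unit capacity suffices on this tree.

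The total cost is at most $B+4\Lambda+4m+S\le B+5\Lambda$. This already disproves the conjecture. For hardness we need the matching lower bound.

### The lower bound on SPR

Take an optimal single-path template, with capacities $u$ given by (1). Its cost is at most $B+5\Lambda$. We use two families of test pairs:

- the $4m$ *local pairs* $\{a_{kq},a_{k,q+1}\}$, with $q$ read modulo 4;
- the $m$ *cross pairs* $\{a_{k1},a_{k+1,2}\}$, with $k$ read modulo $m$.

For a leg $e$, let $D^e$ put demand $M/2$ on each of the two local pairs whose $T$-path contains $e$. For a middle edge $e$, let $D^e$ put demand $\beta/2$ on each of the two cross pairs whose $T$-path contains $e$.

Routed in $T$, the demand $D^e$ saturates $e$, avoids $ow$, and uses at most half the capacity of every other edge. If $e$ is a leg, then $D^e$ uses only legs.

**Step 1: all local pairs are routed along $T_0$.** Putting $M/2$ on every local pair gives a valid demand. If some local pair is routed differently, (F1) shows that the template costs at least
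$$\frac M2(4m\cdot4\Lambda+1)=8m\Lambda M+\frac M2>B+5\Lambda.$$
This is a contradiction.

**Step 2: all cross pairs are routed along $T_0$.** For $e\in E$, let $N_e$ be the set of cross pairs whose route uses $e$, excluding any pair for which $e$ is the leg of one of its two terminals.

Putting $\beta/2$ on each pair in $N_e$ gives a valid demand, which loads each leg of $T$ by at most $\beta/2$. If $e$ is a leg, this demand avoids $e$ in $T$, so it stays valid after adding $D^e$. By Step 1,
$$u_e\ge M\cdot\mathbf 1[e\text{ is a leg}]+\frac\beta2|N_e|.$$
The sum $\sum_ec_e|N_e|$ is the total reduced cost of the routes of the cross pairs. If one of these routes leaves $T_0$, then (F2) shows that the template costs at least
$$8m\Lambda M+\frac\beta2(2m\Lambda+1)=B+6\Lambda.$$
This is again a contradiction.

**Step 3: the traffic of $w$ needs extra capacity.** Steps 1 and 2, applied to $D^e$, give $u_e\ge b_e$ for every $e\in E(T_0)$. Define
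$$Z=\bigcup_{a\in A}\bigl(E(P_{wa})\setminus E(T_0[o,a])\bigr).$$
Let $e\in Z$, and choose $a\in A$ with $e\in E(P_{wa})\setminus E(T_0[o,a])$.

If $e\notin E(T_0)$, a unit demand on $\{w,a\}$ shows that $u_e\ge1$. If $e\in E(T_0)$, the same unit demand can be added to $D^e$, because $T[w,a]$ avoids $e$. This gives $u_e\ge b_e+1$. Therefore
$$\mathrm{SPR}\ge B+c(Z).\tag{11}$$
In particular, $c(Z)\le5\Lambda$.

**Step 4: $Z$ contains a Steiner tree.** Let $Z_0$ be the component of $(V,Z)$ containing $w$. For $a=a_{kq}$, follow $P_{wa}$ from $w$ until it first meets $\{o,p_k,a\}$. All edges traversed belong to $Z$. Hence
$$Z_0\text{ meets }\{o,p_k,a_{kq}\}\quad\text{for all }k,q.\tag{12}$$

Since $c(Z)\le5\Lambda$, the graph $Z_0$ has at most two long edges. By (F3), it does not contain $o$. If it contained every $p_k$, it would therefore contain at least $m\ge3$ legs, which is impossible.

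So $Z_0$ misses some $p_k$, and by (12) it contains all four $a_{kq}$ for that $k$. It thus meets $C_1$, $C_2$ and $\{w\}$. With at most two long edges, it cannot also meet the fourth component $I$.

Now (12) shows that $Z_0$ contains all of $A$. The graph $G-I$ consists of $K$ with trees attached at single vertices. Hence $Z_0$ contains $wr_1$, $wz$, the $4m$ short edges at $A$, and a connected subgraph of $K$ containing every $r_k$. So
$$c(Z)\ge4\Lambda+4m+S.$$
Together with (11), this proves Proposition 7 and Theorem 3. $\square$

**Remark (other forms of the conjecture).** By Olver's theorem [O], hubbing along another tree cannot cost less than $\mathrm{HUB}$. So the counterexample also refutes the form of the conjecture that allows any hub tree.

One might also charge a hubbing only for the worst-case load of its induced walks, counted with multiplicity, instead of for its cables. This does not change the cost of any hubbing along our $T$, because one valid demand saturates all edges of $T$ at once. To construct it, spread one unit uniformly over the pairs containing $w$. Then saturate the middle edges with a uniform demand on the pairs of $A$ with different parents. Finally, saturate the legs with a uniform demand on the pairs of $A$ with the same parent.

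## 6. Open questions

Theorems 2 and 3 place the worst-case ratio $\mathrm{HUB}/\mathrm{SPR}$ in $(1,\gamma]$. The ratio in our counterexample is very close to 1, and the true worst case remains undetermined. The counterexample also contains a subdivision of $K_{3,3}$. It therefore leaves open whether $\mathrm{SPR}=\mathrm{HUB}$ holds on outerplanar, series-parallel or planar networks.

## References

- **[FOST]** S. Fiorini, G. Oriolo, L. Sanità, D. O. Theis. The VPN Tree Routing Conjecture for outerplanar networks. arXiv:0711.2623, 2007.
- **[G]** A. Gupta. Steiner points in tree metrics don't (really) help. *Proc. SODA*, 2001.
- **[GJ]** M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
- **[GK]** M. Goemans, J. Kleinberg. An improved approximation ratio for the minimum latency problem. *Math. Programming* 82, 1998.
- **[GKKRY]** A. Gupta, J. Kleinberg, A. Kumar, R. Rastogi, B. Yener. Provisioning a virtual private network: a network design problem for multicommodity flow. *Proc. STOC*, 389–398, 2001.
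- **[GKOS]** F. Grandoni, V. Kaibel, G. Oriolo, M. Skutella. A short proof of the VPN Tree Routing Conjecture on ring networks. *Oper. Res. Lett.* 36, 2008. arXiv:0710.3044.
- **[GOS]** N. Goyal, N. Olver, F. B. Shepherd. The VPN Conjecture is true. *J. ACM* 60(3), 2013.
- **[HKS]** C. A. J. Hurkens, J. C. M. Keijsper, L. Stougie. Virtual private network design: a proof of the tree routing conjecture on ring networks. *SIAM J. Discrete Math.* 21, 482–503, 2007.
- **[O]** N. Olver. A note on hierarchical hubbing for a generalization of the VPN problem. *Oper. Res. Lett.* 44(2), 191–195, 2016. arXiv:1406.7841.
- **[OS]** N. Olver, F. B. Shepherd. Approximability of robust network design. *Math. Oper. Res.* 39(2), 561–572, 2014. Preliminary version in *Proc. SODA*, 2010.
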